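# Cluster automorphisms and quasi-automorphisms: an elementary proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chang and Schiffler identified the quasi-automorphism group of a cluster algebra having principal, universal or boundary coefficients with the direct cluster automorphism group of the coefficient-free algebra. We prove this from the mutation rules, the Laurent phenomenon and two basic facts about flips. For surfaces, a computation in one quadrilateral replaces the classification of cluster automorphisms. The statement needs one correction: it is false for the once-punctured square and the twice-punctured digon, and we show that these are the only exceptions.

## 1. Introduction

We keep the standing assumptions of Chang and Schiffler [CS]. The cluster algebra $\mathcal A$ is of geometric type and rank $n\ge2$, and its exchange matrix is skew-symmetrizable and indecomposable. Setting all frozen variables to $1$ gives $\mathcal A_{triv}$.

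**Theorem.** *Setting the frozen variables to $1$ defines an injective homomorphism*
$$\rho:\mathrm{QAut}_0(\mathcal A)\longrightarrow \mathrm{Aut}^+(\mathcal A_{triv}).$$
*It is an isomorphism in each of the following cases.*

1. *$\mathcal A$ has principal coefficients.*
2. *$\mathcal A$ has universal coefficients.*
3. *$\mathcal A$ is the cluster algebra with boundary coefficients of a marked surface other than the once-punctured square and the twice-punctured digon.*

*For these two surfaces the groups are not isomorphic, even abstractly.*

This is [CS, Theorem 1.1] with two changes. In (1) we omit their hypothesis $(\star)$, which asks that $\mathcal A$ be skew-symmetric, be of finite type, or have nondegenerate exchange matrix. In (3) they list no exceptions, although the result of Chang and Zhu that they quote excludes both surfaces. We therefore prove every true case of their statement and disprove the other two.

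### Previous work

The proof in [CS] rests on three substantial results.

* Injectivity uses the independence of the exchange graph from the coefficients. It is quoted from the finite type classification [FZ2], from categorification [CKLP] and from [GSV]. This is the origin of $(\star)$.
* Case (1) uses tropical duality [NZ], which depends on sign-coherence.
* Case (3) uses [CZ, Theorem 3.18]. That theorem relies on the identification of $\mathrm{Aut}^+(\mathcal A_{triv})$ with the tagged mapping class group, due to Gu [Gu] and Bridgeland–Smith [BS]. The identification requires reconstructing a whole triangulation from its quiver.

Independence from the coefficients is known in general [CL1; CL2, Proposition 6.1; Na], so the removal of $(\star)$ is not new in itself. Kimura, Qin and Wei [KQW] give another construction of the lifts for principal coefficients. Fraser [Fr, Theorem 7.5] describes the quasi-automorphism group of a surface as a subgroup of the tagged mapping class group.

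### What is new

Our proof uses none of the three results above and no lemma of [CS]. The main new ingredient is Section 5. For each boundary segment we choose a triangulation in which its frozen row can be read off from the exchange matrix, by looking at a single quadrilateral. No mapping class groups, tagged arcs or block decompositions are needed. Section 6 shows that the two exceptions are real.

Sections 3 and 4 give short direct proofs built on known ideas. Comparing degrees across coefficient systems (Lemma 1) is an idea of Cao and Li [CL1, CL2]. The row-lattice criterion (Lemma 2) is due to Fraser [Fr, Corollary 4.5] and Lam–Speyer [LS, §5]. The formula behind Lemma 3 is that of [BFZ, Lemma 3.2]. Together they reduce (1) and (2) to a single observation: the rows of the extended exchange matrix span $\mathbb Z^n$.

## 2. Definitions

A seed $\Sigma$ consists of cluster variables $x_1,\dots,x_n$, frozen variables $x_{n+1},\dots,x_m$, and an $m\times n$ integer matrix
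$$\tilde B=(b_{jk})=\begin{pmatrix}B\\ C\end{pmatrix},$$
where $B$ is the exchange matrix. Since $B$ is indecomposable and $n\ge 2$, no column of $B$ is zero. The seeds of $\mathcal A$ are obtained from one another by mutations and by relabellings of $1,\dots,n$. Primes denote the data of a second seed $\Sigma'$. We put
$$L(\Sigma)=\text{the subgroup of $\mathbb Z^n$ generated by the rows of }\tilde B.$$

Let $\mathbb P$ be the group of Laurent monomials in the frozen variables, and write $z\asymp z'$ if $z/z'\in\mathbb P$. Put $\hat y_k=\prod_{j\le m}x_j^{b_{jk}}$ and $[t]_+=\max(t,0)$. Mutation at $k$ replaces $x_k$ by
$$x_k^{-1}(1+\hat y_k)\prod_{j\le m}x_j^{[-b_{jk}]_+}.\tag{2.1}$$
It replaces $\hat y_k$ by $\hat y_k^{-1}$, and $\hat y_i$ by $\hat y_i\hat y_k^{[b_{ki}]_+}(1+\hat y_k)^{-b_{ki}}$ for $i\ne k$ [FZ4, Proposition 3.9].

By (2.1), every cluster variable is a subtraction-free rational function of the variables $x_1,\dots,x_m$ of any seed. By the *Laurent phenomenon* [FZ1, Theorem 3.1], it is also an integer Laurent polynomial in them. For subtraction-free $z$, let $\bar z$ be the result of setting the frozen variables to $1$. The seeds of $\mathcal A_{triv}$ are then the pairs $((\bar x_1,\dots,\bar x_n),B)$.

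If $B=B'$, the substitution $\bar x_i\mapsto\bar x_i'$ commutes with mutation, so it defines an automorphism $f_{\Sigma,\Sigma'}$ of $\mathcal A_{triv}$. These are the *direct cluster automorphisms* [ASS], and they form $\mathrm{Aut}^+(\mathcal A_{triv})$.

A *quasi-homomorphism* from $\mathcal A$ to itself is an endomorphism $\Psi$ of the field $\mathbb Q(x_1,\dots,x_m)$ such that $\Psi(\mathbb P)\subseteq\mathbb P$ and, for some seeds $\Sigma,\Sigma'$,
$$B=B',\qquad \Psi(x_i)\asymp x_i',\qquad \Psi(\hat y_i)=\hat y_i'\qquad(1\le i\le n).\tag{2.2}$$
By the rules above, (2.2) persists when both seeds are mutated in the same direction. So $\Sigma$ may be prescribed.

Two quasi-homomorphisms $\Psi,\Phi$ are *proportional* if $\Psi(x_i)\asymp\Phi(x_i)$ and $\Psi(\hat y_i)=\Phi(\hat y_i)$ for all $i\le n$, in one and hence every seed. A *quasi-automorphism* is a quasi-homomorphism that is invertible up to proportionality. The proportionality classes of quasi-automorphisms form the group $\mathrm{QAut}_0(\mathcal A)$.

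## 3. Injectivity

Suppose $\Psi$ satisfies (2.2), and put $\rho(\Psi)=f_{\Sigma,\Sigma'}$. The identity
$$\rho(\Psi)(\bar z)=\overline{\Psi(z)}$$
holds for $z=x_1,\dots,x_m$, and hence for all subtraction-free $z$. So $\rho(\Psi)$ depends only on the class of $\Psi$, and $\rho$ is a homomorphism.

**Lemma 1.** *If $B=B'$ and $\bar x_i=\bar x_i'$ for all $i\le n$, then $x_i\asymp x_i'$ and $\hat y_i=\hat y_i'$ for all $i\le n$.*

*Proof.* Write $q=x_i'/x_i=P/Q$, where $P$ and $Q$ are polynomials in $x_1,\dots,x_m$ with nonnegative coefficients. Then $\bar P=\bar Q$, and no cancellation occurs in passing to $\bar P$ and $\bar Q$. So for each $k\le n$, the largest exponents of $x_k$ in $P$ and $Q$ agree, as do the smallest. These exponents add when Laurent polynomials are multiplied. Since $q$ is a Laurent polynomial and $P=qQ$, we get $q\in\mathbb{ZP}$.

By symmetry $q^{-1}\in\mathbb{ZP}$. The units of $\mathbb{ZP}$ are $\pm\mathbb P$, and $\bar q=1$, so $q\in\mathbb P$. Thus $x_i\asymp x_i'$ for all $i$, and therefore $\hat y_k'=r\hat y_k$ with $r\in\mathbb P$.

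The same argument applies after mutating both seeds at $k$. By (2.1) it gives $1+r\hat y_k=s(1+\hat y_k)$ with $s\in\mathbb P$. Column $k$ of $B$ is nonzero, so the monomial $\hat y_k$ involves a cluster variable. Comparing terms gives $r=s=1$. ∎

Now suppose $\rho(\Psi)=\rho(\Phi)$. Write (2.2) for both maps with the same $\Sigma$, and apply Lemma 1 to the two target seeds. It shows that $\Psi$ and $\Phi$ are proportional. Hence $\rho$ is injective.

## 4. Row lattices, and cases (1) and (2)

**Lemma 2.** *If $B=B'$ and $L(\Sigma)=L(\Sigma')$, then $f_{\Sigma,\Sigma'}$ lies in the image of $\rho$.*

*Proof.* There are integer matrices $U,V$ with $C'=UB+VC$. To obtain a homomorphism of fields, we first arrange that $\det V\neq0$.

Let $K=\{v\in\mathbb Z^{m-n}:vC\in\mathbb Z^nB\}$, and define $K'$ likewise using $C'$. Both are kernels of surjections from $\mathbb Z^{m-n}$ onto $L(\Sigma)/\mathbb Z^nB$, so they have equal rank. Choose a square matrix $W$ with rows in $K$ such that $v\mapsto vW$ is injective on $K'$. Replace $V$ by $V+tW$ for a large integer $t$, adjusting $U$. Then $v\mapsto vV$ is injective on $K'$. Its kernel lies in $K'$, because $vV=0$ implies $vC'=vUB$. So $\det V\ne0$.

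Now define
$$\Psi(x_j)=\prod_{i\le m}(x_i')^{M_{ij}},\qquad M=\begin{pmatrix}I&0\\U&V\end{pmatrix}.$$
This is a field homomorphism since $\det M\ne 0$. The shape of $M$ gives $\Psi(\mathbb P)\subseteq\mathbb P$ and $\Psi(x_i)\asymp x_i'$. The equation $M\tilde B=\tilde B'$ gives $\Psi(\hat y_i)=\hat y_i'$. Exchanging $\Sigma$ and $\Sigma'$ produces an inverse up to proportionality. ∎

It remains to show, in each case of the Theorem, that $B=B'$ implies $L(\Sigma)=L(\Sigma')$.

**Lemma 3.**

(a) *If $L(\Sigma)=\mathbb Z^n$ for one seed, then this holds for every seed.*

(b) *Suppose $B=B'$. The condition "row $j$ of $\tilde B$ lies in $L(\Sigma')$" is unaffected by applying the same mutation or relabelling to both seeds.*

*Proof.* Relabellings only permute coordinates, so consider mutation at $k$. Let $\alpha$ be row $k$ of $B$. Define a linear involution $F$ of $\mathbb Z^n$ by
$$F(v)_k=-v_k,\qquad F(v)_i=v_i+v_k[\alpha_i]_+\quad(i\ne k).$$
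It fixes $\alpha$ and depends only on $B$ and $k$. Matrix mutation replaces row $k$ by $-\alpha$, and every other row $v$ by $F(v)+[-v_k]_+\alpha$. Hence $L(\mu_k\Sigma)=F(L(\Sigma))$, which proves (a). In (b), the lattice $L(\mu_k\Sigma')=F(L(\Sigma'))$ contains $\alpha$. So it contains $F(v)+[-v_k]_+\alpha$ exactly when $v\in L(\Sigma')$. ∎

**Proof of (1).** Some seed has $C=I$. By Lemma 3(a), all the lattices $L(\Sigma)$ equal $\mathbb Z^n$, and Lemma 2 applies. ∎

**Proof of (2).** Consider the cluster algebra with the same exchange matrices and with principal coefficients $u_1,\dots,u_n$ at $\Sigma$. By universality there is a coefficient specialization $\varphi$ from $\mathcal A$ to it. This is a ring homomorphism that sends $\mathbb P$ to Laurent monomials in the $u_k$, and each cluster variable to the corresponding one.

Thus $\varphi$ carries the $k$-th exchange binomial of $\Sigma$ to the corresponding binomial. The two terms contain different monomials in the cluster variables, so they match separately. Taking the ratio of their coefficients gives
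$$\varphi\Big(\prod_{j>n}x_j^{b_{jk}}\Big)=u_k .$$
This says that $VC=I$, where $V$ is the integer matrix of $\varphi|_{\mathbb P}$. So $L(\Sigma)=\mathbb Z^n$, and we finish as in (1). ∎

## 5. Surfaces: case (3)

### The matrices

Let $S$ be a marked surface in the sense of [FST], and let $T$ be an ideal triangulation with arcs labelled $1,\dots,n$. An *edge* is an arc of $T$ or a boundary segment. A *noose* is an arc that cuts off a once-punctured monogon. In $T$ it encloses a self-folded triangle, whose inner arc is its *radius*.

Let $\epsilon_1,\dots,\epsilon_n$ be the standard basis of $\mathbb Z^n$. For an edge $s$ that is not a radius, put
$$\langle s\rangle=\begin{cases}0&\text{if $s$ is a boundary segment,}\\ \epsilon_s+\epsilon_r&\text{if $s$ is a noose with radius $r$,}\\ \epsilon_s&\text{otherwise.}\end{cases}$$
Distinct edges give vectors with disjoint supports.

The matrix $\tilde B(T)$ has a row $\beta_s$ for each edge, and the rows of boundary segments are frozen. A radius has the same row as its noose. For every other edge,
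$$\beta_s=\sum_{(s,u,v)}\big(\langle u\rangle-\langle v\rangle\big),\tag{5.1}$$
summed over the non-self-folded triangles with sides $s,u,v$ in clockwise order. This is [FST, Definition 4.1] with the boundary rows included. A noose and its radius also have equal columns. We write $B(T)$ for the exchange matrix and $L(T)$ for the row lattice.

We use two basic facts.

* Any two ideal triangulations are connected by flips [FST, Proposition 3.8].
* Flipping an arc mutates the matrix at that arc [FST, Proposition 4.8]. This covers the boundary rows too, as one sees by gluing a triangle to each boundary segment.

A radius cannot be flipped, but exchanging its label with that of its noose leaves the matrix unchanged. Therefore the matrices of the seeds of $\mathcal A$ are exactly the matrices $\tilde B(T)$.

### Recognizing a quadrilateral

**Lemma 4.** *Let $a,b$ be arcs of an ideal triangulation, with $b$ neither a noose nor a radius. Suppose $\beta_a=\epsilon_b+w$, where $w\neq0$ has nonnegative entries. Then $\epsilon_a-\epsilon_b$ and $\epsilon_a-w$ are frozen rows.*

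*Proof.* The $b$-entry of $\beta_a$ is positive, so the sum (5.1) giving $\beta_a$ has a term $\epsilon_b-\langle v\rangle$. This cannot be the only term, since $w$ has a positive entry. So $a$ is neither a noose nor a radius, it lies in two triangles $(a,b,v)$ and $(a,u,z)$, and
$$w=\langle u\rangle-\langle v\rangle-\langle z\rangle .$$
Since $w$ has a positive entry, $u$ differs from $v$ and $z$. Since $w$ has no negative entry, disjointness of supports forces $\langle v\rangle=\langle z\rangle=0$. So $v$ and $z$ are boundary segments. Each lies in just one triangle, and (5.1) gives $\beta_v=\epsilon_a-\epsilon_b$ and $\beta_z=\epsilon_a-w$. ∎

### Choosing the triangulation

**Lemma 5.** *Let $S$ be as in (3), and let $e$ be a boundary segment. There is an ideal triangulation $T$ such that $\beta_e(T)\in L(T')$ for every ideal triangulation $T'$ of $S$ with $B(T')=B(T)$.*

*Proof.* **Step 1: trivial cases.** In the following cases $\beta_e(T)$ is already an integer combination of the rows of $B(T)$.

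* If $e$ is the only boundary segment, take any $T$. The rows (5.1) add up to zero, because the contributions of each triangle cancel.
* For the unpunctured pentagon, $\det B(T)=1$.
* For the once-punctured triangle, join the puncture to all three vertices. The rows of $B(T)$ are the three vectors $\epsilon_i-\epsilon_{i+1}$ (indices mod $3$, suitably ordered), and so are the frozen rows.

Assume from now on that we are in none of these cases.

**Step 2: a quadrilateral.** We choose a simple curve $\gamma$, avoiding the marked points, from the midpoint of $e$ to the midpoint of another boundary segment $g$. We thicken it to an unpunctured quadrilateral $R$ with consecutive sides $e,b,g,c$. Corners of $R$ may coincide, and $b$ may be isotopic to $c$. We require that

(i) $b$ and $c$ are arcs (they cut off no unpunctured monogon or digon), and $b$ is not a noose;

(ii) if $S$ has punctures, then one of them lies in the same component of $S\setminus\gamma$ as $b$.

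If $S$ is not a disc, take $\gamma$ nonseparating. To do so, run it to another boundary component or, if there is none, over a handle. Then $b$ and $c$ are nonseparating as well, so (i) and (ii) hold.

Suppose $S$ is an $N$-gon with $p$ punctures, where $N\geq 2$ by Step 1.

* If $p\ge2$, let $c$ cut off a once-punctured monogon. Then $b$ cuts off an $(N-1)$-gon with $p-1$ punctures. Both conditions hold, because $(N,p)\ne(2,2)$.
* If $p\le1$, the standing assumptions, Step 1 and the exclusion of $(N,p)=(4,1)$ leave only $p=0$, $N\ge6$ and $p=1$, $N\ge5$. (The once-punctured digon has $B=0$.) Let $c$ cut off an unpunctured triangle. Then $b$ cuts off an $(N-3)$-gon with $p$ punctures, and both conditions hold.

**Step 3: the triangulation.** Let $a$ be the diagonal of $R$ that is followed clockwise by $b$ in one triangle and by $c$ in the other. Up to exchanging $e$ and $g$, the picture is:

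```
        b
    o-------o
    | \     |
  g |   a   | e
    |     \ |
    o-------o
        c
```

If $S$ has punctures, use (ii) to push a copy of $b$ away from $R$ and across one puncture. This gives a curve $d$ that bounds a once-punctured digon with $b$. It is not contractible, since $b$ is not a noose, so it is an arc or a boundary segment. Also $d\ne b$, since the region on the other side of $b$ is $R$. Draw a noose $\ell$ inside this digon.

Complete the arcs drawn so far to an ideal triangulation $T$. By (5.1),
$$\beta_a=\epsilon_b+\langle c\rangle,\qquad \{\beta_e,\beta_g\}=\{\epsilon_a-\epsilon_b,\ \epsilon_a-\langle c\rangle\}.\tag{5.2}$$

**Step 4: recognition.** Let $B(T')=B(T)$. We claim that the arc of $T'$ labelled $b$ is neither a noose nor a radius. This is clear if $S$ has no punctures. Otherwise row $\ell$ of $B(T)$ is $\pm(\epsilon_b-\langle d\rangle)$, so column $b$ differs from every other column. A noose and its radius have equal columns, which proves the claim.

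Apply Lemma 4 to $T'$, taking for $w$ the vector $\langle c\rangle$ of (5.2). It shows that $\beta_e(T)$ is a frozen row of $\tilde B(T')$. ∎

**Proof of (3).** Let $\Sigma,\Sigma'$ be seeds with $B=B'$. Given a boundary segment $e$, take $T$ from Lemma 5. Apply to both seeds a sequence of mutations and relabellings that turns $\tilde B$ into $\tilde B(T)$. It turns $\tilde B'$ into some $\tilde B(T')$ with $B(T')=B(T)$. By Lemmas 5 and 3(b), row $e$ of $\tilde B$ lies in $L(\Sigma')$.

This holds for every frozen row (vacuously so if $S$ is closed), so $L(\Sigma)\subseteq L(\Sigma')$. Equality follows by symmetry, and Lemma 2 applies. ∎

## 6. The two exceptions

We first note the converse of Lemma 2. Suppose $\rho(\Psi)=f_{\Sigma,\Sigma'}$. By Lemma 1, $\Psi$ satisfies (2.2) for these two seeds. So each $\Psi(x_j)$ is a Laurent monomial in $x_1',\dots,x_m'$, and the matrix $M$ of exponents satisfies $M\tilde B=\tilde B'$. Hence $L(\Sigma')\subseteq L(\Sigma)$. The inverse class gives the opposite inclusion.

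Now let $S$ be the once-punctured square or the twice-punctured digon. Choose $R$ and $a$ by the recipe for discs in Lemma 5. This time $b$ is a noose, and $a,b,c$ together with the radii form a triangulation $T$.

By (5.1), $\beta_a=\langle b\rangle+\langle c\rangle$, and every other row of $B(T)$ is $-\epsilon_a$. So the quiver is a star with centre $a$, having three leaves for the square and four for the digon. The frozen rows are $\epsilon_a-\langle b\rangle$ and $\epsilon_a-\langle c\rangle$, together with $\pm\langle c\rangle$ for the square. Therefore
$$L(T)=\mathbb Z\epsilon_a\oplus\mathbb Z\langle b\rangle\oplus\mathbb Z\langle c\rangle .$$

The supports of $\langle b\rangle$ and $\langle c\rangle$ partition the leaves into two blocks of size at most two. A $3$-cycle of leaves preserves $B(T)$. It does not preserve this partition, and so it does not preserve $L(T)$. We obtain two elements of order $3$ outside the image of $\rho$ for the square, and eight for the digon.

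The types here are $D_4$ and $\tilde D_4$. By [ASS, Table 1], the groups $\mathrm{Aut}^+(\mathcal A_{triv})$ are $\mathbb Z/4\times S_3$ and $\mathbb Z\times S_4$. They have exactly two and exactly eight elements of order $3$, respectively. Since $\rho$ is injective, $\mathrm{QAut}_0(\mathcal A)$ has no element of order $3$, so it is not isomorphic to $\mathrm{Aut}^+(\mathcal A_{triv})$. This completes the proof of the Theorem. ∎
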